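\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\tPSL}{\widetilde{\PSL}_2(\RR)}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\cG}{\check G}
\newcommand{\cK}{\check K}
\newcommand{\cR}{\check R}
\newcommand{\cS}{\check S}
\newcommand{\Gmax}{\check G^+_{\max}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Arbitrary orders and optimal levels]{Order preserving representations:\\ arbitrary orders and optimal levels}
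\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Simon, Burger, Hartnick, Iozzi and Wienhard showed that the weakly maximal representations of a surface group with positive Toledo invariant are those which preserve certain orders at some level $q$. We extend their theorem to arbitrary bi-invariant orders, and show that the optimal level is the rank of the target minus one. In tube type we prove a lower bound for the Toledo invariant in terms of the level. It implies that the timelike order is preserved at level zero exactly by the maximal representations. We also prove that the Toledo invariant of a weakly maximal representation is an integer multiple of the Euler characteristic, and that order preserving representations into any topological group with a closed order are discrete and faithful.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a compact connected oriented surface with $\chi(\Sigma)<0$, boundary being allowed, and $\Gamma=\pi_1(\Sigma)$. In \cite{BBHIW2}, Ben Simon, Burger, Hartnick, Iozzi and Wienhard attach to $\Sigma$ a group $\Lambda_\Sigma$ with bi-invariant partial orders $\leq_{q,\Sigma}$, $q=0,1,2,\dots$, which have fewer positive elements as the \emph{level} $q$ grows. Their main theorem concerns a simple Lie group $G$ of Hermitian type and the Archimedean order associated with a continuous order on a covering $\cG$. It says that a representation $\Gamma\to G$ is weakly maximal with positive Toledo invariant if and only if its lift to $\Lambda_\Sigma$ is strictly order preserving for some $q$.

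For $\PSL_2(\RR)$ one can take $q=0$, and the result characterizes hyperbolizations. In general the level obtained in \cite{BBHIW2} is a product of two constants which are not computed. In this article we remove the hypotheses on the order and the strictness assumption, find the optimal level, and show that in tube type level zero singles out the maximal representations.

\subsection{Orders on surface groups and general targets}
We recall the setting of \cite[\S 1.1, \S3.2]{BBHIW2}. Let $\widehat\Gamma=\Gamma$ if $\partial\Sigma\neq\emptyset$, and otherwise let $\widehat\Gamma$ be the central extension of $\Gamma$ by $\ZZ$ of Euler number one. Put $\Lambda_\Sigma=[\widehat\Gamma,\widehat\Gamma]$. If $\check H\to H$ is any central extension, a representation $\rho\colon\Gamma\to H$ has a canonical lift $\tr\colon\Lambda_\Sigma\to\check H$, which sends a commutator to the commutator of arbitrary lifts.

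In particular an oriented hyperbolization $\rho_0$ makes $\Lambda_\Sigma$ act on $\RR$ through $\tPSL$, commuting with the translation $z\colon t\mapsto t+1$. Let $\tau$ be the translation number. The homogeneous quasimorphism $f_\Sigma=\tau\circ\tr_0$ is integer valued, has defect at most $1$, and does not depend on $\rho_0$. The order $\leq_{q,\Sigma}$ is given by
\[
\gamma>_{q,\Sigma}e\iff f_\Sigma(\gamma)>q\iff \gamma t>t+q\ \text{ for all }t\in\RR .
\]

\begin{defi}
Let $\preceq$ be a bi-invariant partial order on $\check H$, with order semigroup $\check H^+=\{g: g\succeq e\}$. We call $\rho$ \emph{$q$-order preserving} if $\tr$ is not the trivial homomorphism and $\tr(\gamma)\in\check H^+$ whenever $f_\Sigma(\gamma)>q$.
\end{defi}

This is formally weaker than the strict notion of \cite{BBHIW2}. Discreteness and faithfulness are obtained there for Hermitian targets, from the structure theory of \cite{BBHIW1}. They hold for any target.

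\begin{thm}\label{thm:general}
Let $\check H\to H$ be a central extension, let $\check H$ carry a bi-invariant partial order, and let $\rho\colon\Gamma\to H$ be $q$-order preserving. Then $\rho$ is faithful. If $\check H$ is a topological group, $\check H^+$ is closed and $H$ has the quotient topology, then $\rho$ has discrete image.
\end{thm}

\subsection{Hermitian groups and the optimal level}
Let $G$ be a connected simple Lie group of Hermitian type with finite center and real rank $r$. Let $\cG$ be its connected $\ZZ$-covering, and let $f\colon\cG\to\RR$ be the continuous homogeneous quasimorphism representing the bounded K\"ahler class. For $\rho\colon\Gamma\to G$ with Toledo invariant $\T(\rho)$ we put
\[
\lambda(\rho)=\T(\rho)/|\chi(\Sigma)|\in[-r,r].
\]
By \cite[Proposition 3.2]{BBHIW1}, $\rho$ is weakly maximal if and only if
\begin{equation}\label{eq:wm}
f\circ\tr=\lambda f_\Sigma\quad\text{for some }\lambda\geq0,
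\end{equation}
and then $\lambda=\lambda(\rho)$. The representation is maximal if $\lambda(\rho)=r$ \cite{BIW}, and maximal representations are weakly maximal. The Rationality Theorem \cite[Theorem 1.3]{BBHIW1} gives an integer $\ell_G$ such that $\ell_G\lambda(\rho)\in\ZZ$ for all weakly maximal $\rho$. We show, without using that theorem, that one can take $\ell_G=1$.

\begin{thm}\label{thm:integer}
If $\rho\colon\Gamma\to G$ is weakly maximal, then $\lambda(\rho)\in\{0,1,\dots,r\}$.
\end{thm}

An order on $\cG$ is \emph{$C$-sandwiched} by $f$, where $C>0$, if $\cG^+\supset\{f\geq C\}$. Continuous orders are sandwiched by \cite{BSH1}. The next result contains \cite[Theorem 1.7]{BBHIW2}.

\begin{thm}\label{thm:orders}
Consider any bi-invariant partial order on $\cG$ with a non-central positive element. After possibly reversing it, it is $C$-sandwiched by $f$ for some $C$. For such an order and $\rho\colon\Gamma\to G$, the following are equivalent:
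\begin{enumerate}
\item $\rho$ is weakly maximal with positive Toledo invariant;
\item $\rho$ is $q$-order preserving for some $q$;
\item $\rho$ is $q$-order preserving for every $q\geq C-1$.
\end{enumerate}
\end{thm}

The orders excluded here admit no order preserving representation, by Theorem~\ref{thm:general}. In Corollary~\ref{cor:dominant} we also describe the dominant elements, as asked for in \cite[Remark 1.8(3)]{BBHIW2}.

Following Ben Simon and Hartnick \cite[\S2.1]{BSH2}, put
\[
\Gmax=\{g\in\cG: f(gh)\geq f(h)\text{ for all }h\in\cG\}.
\]
This is a closed conjugation-invariant monoid. When $G$ is adjoint it defines an order, the \emph{maximal order}.

\begin{thm}\label{thm:level}
Let $G$ be adjoint, $\lambda\in\{1,\dots,r\}$ and $q\geq0$.
\begin{enumerate}
\item If $(q+1)\lambda\geq r$, every weakly maximal $\rho$ with $\lambda(\rho)=\lambda$ is $q$-order preserving for the maximal order.
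\item If $(q+1)\lambda<r$, there is a weakly maximal $\rho$ with $\lambda(\rho)=\lambda$ which is not $q$-order preserving for any bi-invariant order on $\cG$.
\end{enumerate}
Thus the level $q=r-1$ detects all weakly maximal representations with positive Toledo invariant, and no smaller level does, whatever the order.
\end{thm}

\subsection{Causal and timelike orderings}
Suppose now that $G$ is adjoint and of tube type. The Shilov boundary $\cS$ carries an invariant field of closed convex cones \cite{Kan}, and $\cG$ acts on the universal covering $\cR$ of $\cS$. For $x,y\in\cR$ write $x\leq y$ if a causal curve, that is a piecewise $C^1$ curve tangent to the cones, leads from $x$ to $y$. Write $x\ll y$ if this is achieved by a \emph{timelike} curve, one tangent to the interiors of the cones. The \emph{causal order} on $\cG$ has order semigroup $\{g: x\leq gx\text{ for all }x\}$. We call $\rho$ \emph{$q$-timelike} if
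\[
x\ll\tr(\gamma)x\quad\text{for all }x\in\cR\text{ and all }\gamma\in\Lambda_\Sigma\text{ with }f_\Sigma(\gamma)>q .
\]

\begin{thm}\label{thm:timelike}
Let $G$ be adjoint and of tube type, and let $\rho\colon\Gamma\to G$.
\begin{enumerate}
\item The causal order coincides with the maximal order.
\item If $\rho$ is weakly maximal and $(q+1)\lambda(\rho)\geq r$, then $\rho$ is $q$-timelike.
\item If $\rho$ is $q$-timelike, then $\rho$ is weakly maximal and
\[
\T(\rho)\geq\frac{r\,|\chi(\Sigma)|}{2q+1}.
\]
\end{enumerate}
\end{thm}

The bound in (2) is optimal by Theorem~\ref{thm:level}(2). Equality in (3) is attained for every $q$, see \S\ref{sec:example}. At the levels $0$ and $r-1$ the two bounds match, given Theorem~\ref{thm:integer}.

\begin{cor}\label{cor:main}
Let $G$ be adjoint and of tube type, and let $\rho\colon\Gamma\to G$.
\begin{enumerate}
\item $\rho$ is maximal if and only if it is $0$-timelike.
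\item $\rho$ is weakly maximal with positive Toledo invariant if and only if it is $(r-1)$-timelike.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}
\item The first statement extends the characterization of hyperbolizations in \cite[Theorem 1.2]{BBHIW2} to all tube type groups. The second, with Theorem~\ref{thm:level}(2), shows that the least admissible value of the constant $q(G)$ in \cite[Theorem 1.10]{BBHIW2} is $r-1$.
\item Theorem~\ref{thm:timelike}(1) is one of the equalities predicted in \cite[Conjecture 1.3]{BSH2}, where one inclusion is proved. We do not treat the part of that conjecture concerning the maximal continuous order. Nor do we compute the optimal level of each individual continuous order.
\end{enumerate}
\end{rem}

\subsection{Plan of the article}
Section~\ref{sec:line} studies the action of $\Lambda_\Sigma$ on the line and proves Theorem~\ref{thm:general}. Section~\ref{sec:herm} contains the proofs of Theorems~\ref{thm:integer}, \ref{thm:orders} and \ref{thm:level}. Section~\ref{sec:causal} proves Theorem~\ref{thm:timelike}. Its third part relies on a theorem of Benoist and Quint \cite{BQ} on stationary measures.

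\section{Surface groups acting on the line}\label{sec:line}

\subsection{Commutators}
The commutator of two elements of $\Gamma$ is a well defined element of $\Lambda_\Sigma$. In this subsection we use a hyperbolization without cusps. Every non-trivial element of $\Gamma$ is then hyperbolic, and two elements which do not commute have four distinct fixed points.

\begin{lemma}\label{lem:comm}
If $\alpha,\beta\in\Gamma$ have crossing axes, then $f_\Sigma([\alpha,\beta])=\pm1$. If they merely do not commute, then $f_\Sigma=\pm1$ on at least one of
\[
[\alpha,\beta],\qquad[\alpha\beta,\beta\alpha],\qquad[\alpha\beta^{-1},\beta^{-1}\alpha].
\]
\end{lemma}

\begin{proof}
The first assertion is classical. The value of $f_\Sigma$ on a commutator is an integer in $[-1,1]$. If it is $0$, the commutator has trace at least $2$ in $\SL_2(\RR)$, whereas crossing axes give trace less than $2$.

Suppose that the axes are disjoint. After possibly inverting $\beta$, one of the arcs from the attracting point $\alpha_+$ to the repelling point $\alpha_-$ contains $\alpha_+<\beta_+<\beta_-<\alpha_-$ in this order. Both $\alpha$ and $\beta$ map the arc $J_+=(\alpha_+,\beta_+)$ into itself, and their inverses do the same for $J_-=(\beta_-,\alpha_-)$. So $\beta\alpha$ has its fixed points $p_\pm$ in $J_\pm$, and the fixed points $\alpha p_\pm$ of $\alpha\beta$ also lie in $J_\pm$. Since $\alpha$ moves points towards $\alpha_+$, we get $\alpha p_+<p_+<\alpha p_-<p_-$. Hence the axes of $\alpha\beta$ and $\beta\alpha$ cross.
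\end{proof}

In particular there is $\gamma_0\in\Lambda_\Sigma$ with $f_\Sigma(\gamma_0)=1$. Writing $\gamma=(\gamma\gamma_0^n)\gamma_0^{-n}$ with $n$ large, we see that $\{f_\Sigma>q\}$ generates $\Lambda_\Sigma$ as a group.

\subsection{Faithfulness and discreteness}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\tr$ is non-trivial, there is $\delta$ with $f_\Sigma(\delta)>q$ and $\tr(\delta)\neq e$. Then $\tr(\delta)\succeq e$, so $e\not\succeq\tr(\delta)$. Fix non-commuting $b_1,b_2\in\Gamma$, and let $w_1,\dots,w_{12}$ be the following words in a variable $X$:
\[
[X,b_j]^{\pm1},\qquad[Xb_j,b_jX]^{\pm1},\qquad[Xb_j^{-1},b_j^{-1}X]^{\pm1}\qquad(j=1,2).
\]
Replacing $b_j$ by $\rho(b_j)$ and taking commutators of lifts, we obtain maps $W_i\colon H\to\check H$ with $W_i(e)=e$ and $W_i(\rho(\gamma))=\tr(w_i(\gamma))$. Put $N=q+2+f_\Sigma(\delta)$ and
\[
E=\bigcup_{i}\{h\in H: W_i(h)^N\succeq\tr(\delta)\}.
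\]
Then $e\notin E$.

Let $\gamma\in\Gamma\setminus\{e\}$. Its centralizer is cyclic, so $\gamma$ does not commute with both $b_1$ and $b_2$. By Lemma~\ref{lem:comm}, $f_\Sigma(w_i(\gamma))=1$ for some $i$. Hence $f_\Sigma(\delta^{-1}w_i(\gamma)^N)\geq q+1$, which gives $\rho(\gamma)\in E$. So $\rho$ is faithful. In the topological case the $W_i$ are continuous and $E$ is closed. Its complement is a neighbourhood of $e$ containing no other element of $\rho(\Gamma)$.
\end{proof}

\subsection{Contraction of intervals}
Let now $\Lambda_\Sigma$ act on $\RR$ through a hyperbolization of finite area. Let $\Gamma'<\Gamma$ have finite index, and let $\Delta<\Lambda_\Sigma$ be the commutator subgroup of its preimage in $\widehat\Gamma$.

\begin{lemma}\label{lem:contract}
Let $I\subset\RR$ be a compact interval of length in $(0,1)$.
\begin{enumerate}
\item $\Delta$ acts minimally on $\RR$, and every non-empty open set contains $\delta I$ for some $\delta\in\Delta$.
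\item The monoid $S_I=\{\delta\in\Delta:\delta I\subset I\}$ generates $\Delta$ as a group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $\Delta$ in $\PSL_2(\RR)$ is a non-trivial normal subgroup of a lattice, so its limit set is the whole circle. Choose a hyperbolic $\alpha\in\Delta$ whose repelling point is not in the image of $I$, and a conjugate $\beta\in\Delta$ with no fixed point on the circle in common with $\alpha$. Write $\alpha=z^k\alpha_0$ and $\beta=z^k\beta_0$, where $\alpha_0,\beta_0$ have fixed points in $\RR$. The intervals $\beta^{-n}\alpha^nI=\beta_0^{-n}\alpha_0^nI$ converge to a single point. It remains to prove minimality.

By Lemma~\ref{lem:comm} some $\gamma\in\Delta$ has $f_\Sigma(\gamma)=1$, so that $0<\gamma t-t<2$ for all $t$. Thus every orbit meets $[0,2]$, and there is a minimal non-empty closed invariant set $F$. For $t\in F$, the points $\gamma t\in F$ and $t+1\in F+1$ are at distance less than $1$. Contracting an interval containing both to a point shows that $F$ meets $F+1$. Both sets are minimal, so $F=F+1$. Minimality on the circle now gives $F=\RR$.

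(2) We use the connectedness argument of Macbeath \cite{Mac}. Let $\Delta_1=\langle S_I\rangle$, and suppose that $\gamma I^\circ\cap I^\circ\neq\emptyset$. Choose $\delta$ with $\delta I\subset I^\circ\cap\gamma^{-1}I^\circ$. Then $\delta,\gamma\delta\in S_I$, so $\gamma\in\Delta_1$. Hence the open sets $\gamma\Delta_1I^\circ$, indexed by $\Delta/\Delta_1$, are disjoint. They cover $\RR$, so there is only one of them.
\end{proof}

\section{Representations into Hermitian groups}\label{sec:herm}

\subsection{The quasimorphism $f$}\label{sec:f}
We collect some standard facts. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, and let $K<G$ and $\cK<\cG$ be the connected subgroups with Lie algebra $\mathfrak k$. The center of $\cK$ contains an element $s$ such that $\Ad s$ is the Cartan involution. The restriction $f|_{\cK}$ is a non-zero homomorphism with compact kernel. A maximal polydisc gives homomorphisms $\tPSL^r\to\cG$ and, for adjoint $G$, $\SL_2(\RR)^r\to G$. The pull-back of $f$ under the first is the sum of the $r$ translation numbers.

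The bounded K\"ahler class has norm $r/2$ \cite{CO}, and the defect of a homogeneous quasimorphism is at most twice the norm of its class \cite[Lemma 2.58]{Cal}. So $f$ has defect at most $r$, and
\begin{equation}\label{eq:defect}
\{f\geq r\}\subset\Gmax .
\end{equation}

Every $g\in\cG$ has a Jordan decomposition $g=g_e\exp X\exp Y$. Here $X$ is hyperbolic, $Y$ is nilpotent, $[X,Y]=0$, and $\Ad g_e$ is elliptic and fixes $X$ and $Y$. After conjugation we may assume that $g_e\in\cK$ and $X\in\mathfrak p$. The element $\exp X$ is conjugate to its inverse, and $\exp Y$ to its square. As homogeneous quasimorphisms are additive on commuting elements, we get
\begin{equation}\label{eq:elliptic}
f(g)=f(g_e),
\end{equation}
and the same holds for any homogeneous quasimorphism on $\cG$. All of this applies to the universal covering $\widetilde G$ as well.

\subsection{Integrality of the Toledo invariant}

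\begin{lemma}\label{lem:eigen}
There is a finite-dimensional complex representation of $\widetilde G$ in which every $g$ has $e^{2\pi if(g)}$ as an eigenvalue.
\end{lemma}

\begin{proof}
Take a Cartan subalgebra in $\mathfrak k$, and simple roots of which exactly one, $\alpha$, is non-compact. Let $E$ be the irreducible representation whose highest weight is the fundamental weight dual to $\alpha^\vee$. The highest weight line is stable under $\mathfrak k$. Since $\mathfrak k$ has one-dimensional center, the corresponding subgroup of $\widetilde G$ acts on this line by $e^{icf}$ for some $c\in\RR$. The subalgebra $\mathfrak{su}(1,1)$ attached to $\alpha$ is a factor of a maximal polydisc. The element $\exp(i\theta\alpha^\vee)$ acts on the line by $e^{i\theta}$ and has $f=\pm\theta/\pi$. Hence $c=\pm\pi$, and after possibly conjugating $E$ we have $c=\pi$.

By \eqref{eq:elliptic}, $g_e$ has the eigenvalue $e^{\pi if(g)}$ on $E$. The corresponding eigenspace is preserved by $\exp X\exp Y$, whose eigenvalues are positive. So $g$ has an eigenvalue $\mu$ with $\mu/|\mu|=e^{\pi if(g)}$. On $E\otimes\overline E^*$ it has the eigenvalue $\mu/\bar\mu=e^{2\pi if(g)}$.
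\end{proof}

We combine this with reduction modulo a maximal ideal, as in the usual proof of Selberg's lemma.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Let $\lambda=\lambda(\rho)\in[0,r]$ and $\omega=e^{2\pi i\lambda}$, and suppose that $\omega\neq1$. Choose $a,b\in\Gamma$ with crossing axes. Let $A,B$ be the matrices, in the representation of Lemma~\ref{lem:eigen}, of lifts of $\rho(a),\rho(b)$ to $\widetilde G$. By Lemma~\ref{lem:comm}, $f_\Sigma([a^n,b])=\pm1$ for every $n\geq1$. So by \eqref{eq:wm}, $[A^n,B]$ has $\omega$ or $\omega^{-1}$ as an eigenvalue, that is
\begin{equation}\label{eq:det}
\det([A^n,B]-\omega)\,\det([A^n,B]-\omega^{-1})=0 .
\end{equation}
Let $R\subset\CC$ be the ring generated by $\omega^{\pm1}$, $(\omega-1)^{-1}$ and the entries of $A^{\pm1},B^{\pm1}$. It is finitely generated, so its quotient by a maximal ideal $\mathfrak m$ is a finite field. Hence $A^n\equiv1$ modulo $\mathfrak m$ for some $n\geq1$. For this $n$, the left side of \eqref{eq:det} is congruent to a power of the unit $(1-\omega)(1-\omega^{-1})$. This is a contradiction.
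\end{proof}

\subsection{Bi-invariant orders on $\cG$}
The next proof follows the familiar pattern of bounded generation by a conjugacy class, with the difference that inverses may not be used.

\begin{prop}\label{prop:sandwich}
A bi-invariant order on $\cG$ with a non-central positive element is sandwiched by $f$ or by $-f$.
\end{prop}

\begin{proof}
Let $g\in\cG^+$ be non-central. The images of the maps $1-\Ad g'$, with $g'$ conjugate to $g$, span a non-zero ideal, hence all of $\mathfrak g$. So we can choose conjugates $g_1,\dots,g_d$ of $g$, one after the other, such that
\[
\textstyle\sum_i\Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\mathfrak g=\mathfrak g .
\]
Then $(h_i)\mapsto\prod_i h_ig_ih_i^{-1}$ is a submersion at $(e,\dots,e)$. Thus the interior $P$ of $\cG^+$ is a non-empty conjugation-invariant semigroup.

Semisimple elements are dense, so $P$ contains some $g_e\exp X$ with $g_e\in\cK$ centralizing $X\in\mathfrak p$. Torsion elements are dense in a compact Lie group. So after perturbing $g_e$ in the centralizer of $X$, we may assume that $\Ad g_e$ has finite order. Taking a power, we find $c_1\exp X'\in P$ with $c_1$ central and $X'\in\mathfrak p$. Multiplying this element by its conjugate under $s$ gives $c:=c_1^2\in P$.

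Now $U=c^{-1}P$ is an open conjugation-invariant neighbourhood of $e$. The sets $U^n$ increase to $\cG$, and $c^nU^n\subset\cG^+$. Since $\cG^+\neq\cG$, the central element $c$ has infinite order. So $f(c)\neq0$, and $\cK=\langle c\rangle B$ with $B$ compact.

Let $\mathcal N=\{\exp Y:Y\text{ nilpotent}\}$. Each element of $\mathcal N$ has conjugates converging to $e$, so $\mathcal N\subset U$. Moreover $\cG=\cK\mathcal N$. Indeed, the analogous statement is elementary for $\SL_2(\RR)$, and every element of $\cG$ can be moved into the polydisc subgroup by multiplying on both sides by $\cK$. Choose $j$ with $B\mathcal N\subset U^j$. Every $g\in\cG$ lies in some $c^mB\mathcal N$, and then $|f(g)-mf(c)|\leq\sup_B|f|+r$. So if $f(g)/f(c)$ is large enough, then $m\geq j$ and $g\in c^mU^m\subset\cG^+$.
\end{proof}

If an order is sandwiched by $f$, then $f\geq0$ on $\cG^+$, and its dominant elements are the $g\in\cG^+$ with $f(g)>0$ \cite[Lemmas 2.9, 2.10]{BBHIW2}. Moreover
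\begin{equation}\label{eq:inmax}
\cG^+\subset\Gmax ,
\end{equation}
as observed in \cite{BSH2}: if $g\succeq e$, then $(gh)^nh^{-n}\succeq e$ for all $n\geq 1$, and so $f(gh)\geq f(h)$.

\begin{lemma}\label{lem:unipotent}
If $g\in\Gmax$ and $f(g)=0$, then $\Ad g$ is unipotent.
\end{lemma}

\begin{proof}
Write $g=g_e\exp X\exp Y$ with $g_e\in\cK$ and $X\in\mathfrak p$. By the Jacobson--Morozov theorem in the centralizer of $g'=g_e\exp X$, the element $g'$ is a limit of conjugates of $g$. So $g'\in\Gmax$, and therefore $g_e^2=g'\cdot sg's^{-1}\in\Gmax$. By \eqref{eq:elliptic}, $g_e^2$ lies in the compact group $\ker f|_{\cK}$, so $g_e^{-2}$ is a limit of its positive powers. Hence $g'^{-1}=sg's^{-1}\cdot g_e^{-2}\in\Gmax$. Thus $g'$ lies in $\Gmax\cap(\Gmax)^{-1}$. This normal subgroup is proper, as $f$ vanishes on it, so it is central.
\end{proof}

A central element has $f=0$ exactly when it has finite order. With \eqref{eq:inmax} this gives the following.

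\begin{cor}\label{cor:dominant}
For an order on $\cG$ sandwiched by $f$, a positive element is dominant if and only if it is not of the form $c\exp Y$, with $c$ central of finite order and $Y$ nilpotent.
\end{cor}

\subsection{The level of a weakly maximal representation}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The first assertion is Proposition~\ref{prop:sandwich}. If (1) holds, then $\lambda(\rho)\geq1$ by Theorem~\ref{thm:integer}. So $f_\Sigma(\gamma)>q\geq C-1$ implies $f(\tr(\gamma))\geq q+1\geq C$, which gives (3). Clearly (3) implies (2).

Assume (2). The homogeneous quasimorphism $F=f\circ\tr$ is non-negative on $\{f_\Sigma>q\}$. Fix $\gamma_0$ with $f_\Sigma(\gamma_0)=1$, and put $\lambda=F(\gamma_0)\geq0$. If $f_\Sigma(\gamma)=k$, then $f_\Sigma(\gamma^n\gamma_0^{q+2-nk})>q$ for all $n\in\ZZ$. So $n(F(\gamma)-k\lambda)$ is bounded below on $\ZZ$, and we get $F=\lambda f_\Sigma$. This step is a variant of the reconstruction theorem of \cite{BSH1}.

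It remains to exclude $\lambda=0$. In that case $\Ad\tr(\gamma)$ is unipotent whenever $f_\Sigma(\gamma)>q$, by \eqref{eq:inmax} and Lemma~\ref{lem:unipotent}. Let $u=\Ad\tr(\gamma_0^{q+1})$. For any $\gamma\in\Lambda_\Sigma$, the operator $u^n\Ad\tr(\gamma)$ is unipotent for all large $n$. Its characteristic polynomial depends polynomially on $n$, so it is unipotent for $n=0$ too. By Kolchin's theorem, $\Ad\rho([\Gamma,\Gamma])$ is nilpotent. But $\Ad\circ\rho$ is faithful, by Theorem~\ref{thm:general} and because $\Gamma$ is torsion-free and $G$ has finite center. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Part (1) follows from \eqref{eq:wm} and \eqref{eq:defect}.

For (2), let $\rho_0$ be a hyperbolization without cusps, lifted to $\SL_2(\RR)$. As $\Gamma$ maps onto a free group of rank two, it has a non-abelian representation $\sigma$ by upper triangular matrices of $\SL_2(\RR)$ with positive diagonal. The lift $\widetilde\sigma$ is non-trivial and takes values in a unipotent one-parameter subgroup of $\tPSL$. Define
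\[
\rho=(\underbrace{\rho_0,\dots,\rho_0}_{\lambda},\underbrace{\sigma,\dots,\sigma}_{r-\lambda})\colon\Gamma\to\SL_2(\RR)^r\to G .
\]
Then $f\circ\tr=\lambda f_\Sigma$, so $\rho$ is weakly maximal with $\lambda(\rho)=\lambda$.

Apply Lemma~\ref{lem:contract} to $\Delta=\Lambda_\Sigma$, and choose $\delta$ with $\delta I\subset I+1$. On $\delta S_I$ we have $f_\Sigma=1$, and this set generates $\Lambda_\Sigma$. So there is $\gamma_1$ with $f_\Sigma(\gamma_1)=1$ and $\widetilde\sigma(\gamma_1)\neq e$. Put $\gamma=\gamma_1^{q+1}$, and write $\tr_0(\gamma)=z^{q+1}u$ and $\widetilde\sigma(\gamma)=v$. Both $u$ and $v$ have fixed points in $\RR$. The hyperbolic element $u$ moves some point to the left. So does $v$, after possibly conjugating $\sigma$ by $\operatorname{diag}(1,-1)$.

Let $w\in\{u,v\}$ and $wt<t$. For $t'$ slightly larger than $t$ we have $wt'\in(t-1,t)$. The stabilizer of $t$ is transitive on this interval, so it contains $w'$ with $w'wt'=t'-1$. Thus $\tau(w')=0$ and $\tau(w'w)=-1$. The image $h\in\cG$ of $(u',\dots,u',v',\dots,v')$ satisfies
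\[
f(\tr(\gamma)h)=f(h\tr(\gamma))=(q+1)\lambda-r<0=f(h).
\]
Hence $\tr(\gamma)\notin\Gmax$, although $f_\Sigma(\gamma)>q$.

Suppose that $\rho$ is $q$-order preserving for some order. This order has non-central positive elements, so it is sandwiched by $\pm f$. The sign is $+$ because $f(\tr(\gamma))>0$. This contradicts \eqref{eq:inmax}.
\end{proof}

\section{The timelike order on the Shilov boundary}\label{sec:causal}

In this section $G$ is adjoint and of tube type.

\subsection{Angles}
We use the following model, see \cite[Chapter X]{FK} and \cite[\S\S2--3]{CK}. Let $V$ be the simple Euclidean Jordan algebra of rank $r$ associated with $G$, with unit $\one$ and open symmetric cone $\Omega$. Then $\cS\subset V_\CC$ consists of the elements $u=\sum_{j=1}^re^{2\pi i\theta_j}c_j$, where $(c_j)$ is a Jordan frame, and
\[
\cR=\{(u,s)\in\cS\times\RR:\det u=e^{2\pi is}\}.
\]
Put $o=(\one,0)$, $\zeta(u,s)=s$ and $Z(u,s)=(u,s+1)$. The deck transformation $Z$ commutes with $\cG$ and preserves the cones.

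The group $K$ acts linearly, contains the unit scalars, and multiplies $\det$ by a character. So $\cK$, which is transitive on $\cR$, changes $\zeta$ by constants. The cone at $\one$ is $i\overline\Omega$. For $a\in V$, the curve $t\mapsto\exp(ita)$ is an orbit of a one-parameter subgroup of $K$. Finally, the Cayley chart $v\mapsto(\one+iv)(\one-iv)^{-1}$ identifies $V$ with the set of $u\in\cS$ which do not have the eigenvalue $-1$. The translations of $V$ extend to unipotent elements of $G$, and in this chart the cone field is constant, equal to $\overline\Omega$.

Given $x=(u,s)$, list in non-decreasing order, with multiplicity, all $\theta\in\RR$ such that $e^{2\pi i\theta}$ is an eigenvalue of $u$. A shift of the indices increases the sum of $r$ consecutive terms by $1$. So there is a unique indexing $(\theta_j(x))_{j\in\ZZ}$ with $\theta_1(x)+\dots+\theta_r(x)=s$. The functions $\theta_j$ are continuous, and
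\[
\theta_{j+r}=\theta_j+1,\qquad\theta_j(Zx)=\theta_{j+1}(x).
\]
They are a convenient form of the Souriau and Arnold--Leray indices of Clerc and Koufany \cite{CK}. Parts (1) and (4) below should be compared with \cite{BSH3}, where the closure of the causal relation is shown to be quasi-total with an unspecified constant.

\begin{lemma}\label{lem:causal}
The functions $\theta_j$ are non-decreasing for $\leq$. For all $x,y,y'\in\cR$:
\begin{enumerate}
\item the relation $\leq$ is closed and the relation $\ll$ is open;
\item $x\ll y\leq y'$ implies $x\ll y'$;
\item $x\leq Zx$, and $x\ll Z^nx$ if and only if $n\geq r$;
\item exactly one of $x\ll y$ and $y\leq Z^{r-1}x$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The scalar rotations add the same constant to all $\theta_j$. So near a given point of a causal curve we may assume that we are in the Cayley chart. There the numbers $\tan\pi\theta_j$, for $r$ consecutive indices, are the ordered eigenvalues of $v\in V$. By the min-max theorem for Jordan algebras \cite{Hir}, these do not decrease when an element of $\overline\Omega$ is added to $v$. They increase strictly when an element of $\Omega$ is added. So each $\theta_j$ is non-decreasing along causal curves, and strictly increasing along timelike curves.

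Conversely, $t\mapsto(\sum_j e^{2\pi it\theta_j(y)}c_j,t\zeta(y))$ joins $o$ to $y$ for a suitable frame. This curve is causal if $\theta_1(y)\geq0$, timelike if $\theta_1(y)>0$, and the reverse of a causal curve if $\theta_r(y)\leq0$. Since $\theta_1(o)=\dots=\theta_r(o)=0$, we obtain
\begin{equation}\label{eq:theta}
\begin{gathered}
o\leq y\iff\theta_1(y)\geq0,\qquad o\ll y\iff\theta_1(y)>0,\\
y\leq o\iff\theta_r(y)\leq0 .
\end{gathered}
\end{equation}
As $\cG$ is transitive, with local sections, (1)--(3) follow. For (4), take $x=o$ and note that $\theta_r(Z^{1-r}y)=\theta_1(y)$.
\end{proof}

\begin{lemma}\label{lem:rot}
For all $g\in\cG$ and $x\in\cR$ we have $|\zeta(gx)-\zeta(x)-f(g)|\leq r$. In particular, $gx\leq Z^nx$ implies $f(g)\leq n$.
\end{lemma}

\begin{proof}
The argument is that of \cite[\S4.3]{BBHIW2}, with explicit constants. Let $n(x,y)$ be the least integer $n$ with $y\leq Z^nx$. By \eqref{eq:theta}, for $n=n(o,y)$ the angles $\theta_1,\dots,\theta_r$ of $Z^{-n}y$ lie in $(-1,0]$. Using the transitivity of $\cK$, we get
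\[
n(x,y)-r<\zeta(y)-\zeta(x)\leq n(x,y).
\]
Since $n(x,y)$ is $\cG$-invariant, the cocycle $d_g(x)=\zeta(gx)-\zeta(x)$ satisfies $|d_g(x)-d_g(y)|\leq r$. So $\psi(g)=\lim_m d_{g^m}(x)/m$ is a homogeneous quasimorphism, and $|\psi(g)-d_g(x)|\leq r$ for all $x$.

On $\cK$ both $\psi$ and $f$ are continuous homomorphisms, so they are proportional there. They agree on the rotations of the first factor of the polydisc. By \eqref{eq:elliptic}, $\psi=f$. The last assertion follows from $g^mx\leq Z^{mn}x$ and the monotonicity of $\zeta$.
\end{proof}

\subsection{The causal order is the maximal order}

\begin{proof}[Proof of Theorem~\ref{thm:timelike}(1) and (2)]
If $x\leq gx$ for all $x$, then $h^mx\leq(gh)^mx$ for all $h$ and $m\geq1$. So $g\in\Gmax$ by Lemma~\ref{lem:rot}.

Conversely, suppose that $x\not\leq gx$. Lemma~\ref{lem:causal}(4), applied to the pair $(Z^{1-r}gx,x)$, gives $gx\ll Z^{r-1}x$. Put $o_t=(e^{2\pi it}\one,rt)$. After conjugating $g$ we may assume that $x=Zo_{-1/2}$, so that $Z^{r-1}x=o_{1/2}$. As $\ll$ is open, for $t$ slightly less than $1/2$ the point $y=Zo_{-t}$ satisfies $gy\ll o_t$. The points $o_{\pm t}$ correspond to $\pm\tan(\pi t)\one$ in the Cayley chart. So a translation of the chart lifts to an element $h=\exp Y$, with $Y$ nilpotent, such that $ho_t=o_{-t}$. Then $hgy\leq Z^{-1}y$, and hence
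\[
f(gh)=f(hg)\leq-1<0=f(h).
\]
Thus $g\notin\Gmax$, which proves (1).

For (2), let $f_\Sigma(\gamma)>q$ and $g=\tr(\gamma)$. Then $f(g)\geq r$. By Lemma~\ref{lem:rot}, no $x$ satisfies $gx\leq Z^{r-1}x$. So $x\ll gx$ for all $x$, by Lemma~\ref{lem:causal}(4).
\end{proof}

\subsection{The lower bound for the Toledo invariant}
We need the following theorem of Benoist and Quint, see also the earlier work of Guivarc'h and Raugi \cite{GR}.

\begin{thm}[\cite{BQ}]\label{thm:BQ}
Let $E$ be a finite-dimensional real representation of a connected semisimple Lie group $M$. Let $\mu$ be a probability measure on $M$ whose support generates a Zariski dense subgroup. Then each compact $M$-orbit in $\mathbb P(E)$ carries exactly one $\mu$-stationary probability measure.
\end{thm}

Every non-empty compact set invariant under the support of $\mu$ carries a stationary measure. So two such subsets of one compact orbit must intersect.

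\begin{proof}[Proof of Theorem~\ref{thm:timelike}(3)]
Let $\rho$ be $q$-timelike. It is $q$-order preserving for the causal order, which is sandwiched by $f$ by part (1) and \eqref{eq:defect}. By Theorem~\ref{thm:orders}, $f\circ\tr=\lambda f_\Sigma$ with $\lambda=\lambda(\rho)>0$. We must show that $(2q+1)\lambda\geq r$. For this we construct a closed invariant subset of $\cR\times\RR$ which replaces a monotone boundary map.

\smallskip\noindent\emph{Step 1: a compact orbit.}
The flag manifold $\cS$ embeds equivariantly in $\mathbb P(E)$ for an algebraic representation $E$ of $G$. Let $L$ be the identity component, in the Lie group topology, of the real Zariski closure of $\rho(\Gamma)$. Then $\Gamma'=\rho^{-1}(L)$ has finite index in $\Gamma$. Let $\Delta$ be the corresponding group of Lemma~\ref{lem:contract}. Its image in $G$ is Zariski dense in $[L,L]=M\ltimes U$, where $M$ is connected semisimple and $U$ is connected unipotent.

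The orbits of $[L,L]$ in $\cS$ are semialgebraic, hence locally closed. So a minimal closed invariant set is a compact orbit $\mathcal O$. A connected unipotent group has a fixed point in every non-empty compact invariant subset of $\mathbb P(E)$. Being normal, $U$ therefore acts trivially on $\mathcal O$, and $\mathcal O$ is a compact $M$-orbit. By Lemma~\ref{lem:contract}(2) and Theorem~\ref{thm:BQ}, we have the following for every compact interval $I$ of length in $(0,1)$:
\begin{equation}\label{eq:meet}
\text{any two non-empty compact $S_I$-invariant subsets of $\mathcal O$ meet.}
\end{equation}

\smallskip\noindent\emph{Step 2: a minimal set.}
Let $p\colon\cR\to\cS$ be the projection, and let $\Delta$ act on $p^{-1}(\mathcal O)\times\RR$ by $\gamma(x,t)=(\tr(\gamma)x,\gamma t)$. By Lemma~\ref{lem:rot}, the function $\zeta(x)-\lambda t$ is bounded on each orbit. So an orbit closure projects properly to $\RR$. By Lemma~\ref{lem:contract}(1), each of its non-empty closed invariant subsets projects onto $\RR$, and so meets the compact fibre over $0$. Zorn's lemma gives a minimal non-empty closed invariant set $Y$. The projection $Y\to\RR$ is proper and onto, and $\zeta(x)-\lambda t$ is bounded on $Y$.

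\smallskip\noindent\emph{Step 3: $\lambda$ is an integer and $Y$ is invariant under $(x,t)\mapsto(Z^\lambda x,t+1)$.}
For $I=[0,\varepsilon]$ with $0<\varepsilon<1$, the two sets
\[
\{p(x):(x,t)\in Y,\ t\in I\},\qquad\{p(x):(x,t)\in Y,\ t\in I+1\}
\]
are non-empty, compact and $S_I$-invariant. They meet by \eqref{eq:meet}. Letting $\varepsilon\to0$, we find $x$ and $j\in\ZZ$ such that $(x,0)$ and $(Z^jx,1)$ both lie in $Y$. The map $\Phi(x,t)=(Z^jx,t+1)$ commutes with $\Delta$. So $\Phi Y$ is a minimal set which meets $Y$, and $\Phi Y=Y$. Since $\zeta(x)-\lambda t$ is bounded on $Y$, we have $j=\lambda$.

\smallskip\noindent\emph{Step 4: if $(x,t),(x',t')\in Y$ and $t'>t+q$, then $x\leq x'$.}
Choose $\varepsilon\in(0,1)$ with $t'>t+q+\varepsilon$, and put $I=[t-1+\varepsilon,t]$. Note that
\begin{equation}\label{eq:pos}
\gamma I\subset(t+q+\varepsilon,\infty)\implies f_\Sigma(\gamma)>q .
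\end{equation}
Indeed, $\gamma s>s+q$ then holds on $[t-1+\varepsilon,t+\varepsilon]$, hence on $\RR$.

Choose $\delta_n\in\Delta$ with $\delta_nI\subset(-1/n,1/n)$. By properness we may assume that $\delta_n(x,t)\to(x'',0)\in Y$. Let $W$ be an open neighbourhood of $(x',t')$ on which the second coordinate exceeds $t+q+\varepsilon$. By minimality, $\alpha(x'',0)\in W$ for some $\alpha\in\Delta$. For large $n$, the element $\gamma=\alpha\delta_n$ maps $(x,t)$ into $W$ and satisfies the hypothesis of \eqref{eq:pos}. So $x\leq\tr(\gamma)x$. Since $W$ is arbitrarily small and $\leq$ is closed, $x\leq x'$.

\smallskip\noindent\emph{Step 5: conclusion.}
Fix $(x,t)\in Y$, and choose $\gamma\in\Delta$ mapping $[t-\frac34,t]$ into $(t+q+\frac14,t+q+1)$. By \eqref{eq:pos} with $\varepsilon=\frac14$, we have $f_\Sigma(\gamma)>q$. The points
\[
(\tr(\gamma)x,\gamma t)\qquad\text{and}\qquad(Z^{(2q+1)\lambda}x,\,t+2q+1)
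\]
lie in $Y$, the second by Step 3, and $t+2q+1>\gamma t+q$. The timelike hypothesis and Step 4 give
\[
x\ll\tr(\gamma)x\leq Z^{(2q+1)\lambda}x .
\]
By Lemma~\ref{lem:causal}(2) and (3), $(2q+1)\lambda\geq r$.
\end{proof}

Corollary~\ref{cor:main} follows at once from Theorems~\ref{thm:integer} and \ref{thm:timelike}.

\subsection{The case of equality}\label{sec:example}

\begin{prop}
Let $\partial\Sigma\neq\emptyset$, let $q\geq0$ and $\lambda\geq1$ be integers, and put $r=(2q+1)\lambda$. There is a $q$-timelike representation $\rho\colon\Gamma\to\operatorname{PU}(r,r)$ with $\lambda(\rho)=\lambda$.
\end{prop}

\begin{proof}
Here $\cS=\operatorname U(r)$, and the cone at $u$ consists of the vectors $iAu$ with $A$ positive semidefinite. For real diagonal matrices $A,B$, the map
\[
g_{A,B}(u,s)=\bigl(e^{2\pi iA}ue^{2\pi iB},\,s+\operatorname{tr}(A+B)\bigr)
\]
belongs to $\cK$. Adding integers to the diagonal entries changes it by a power of $Z$. If $A$ is positive definite and $B$ is positive semidefinite, the curves $t\mapsto g_{tA,tB}x$ are timelike.

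Let $\rho_0\colon\Gamma\to\operatorname{SU}(1,1)$ be a hyperbolization without cusps, and let $\sigma\colon\Gamma\to\operatorname{SU}(2)$ be faithful; recall that $\Gamma$ is free. Let $\rho$ be the sum of $\lambda$ copies of $\rho_0$, of $q\lambda$ copies of $\sigma$ on positive definite planes, and of the trivial representation on a negative definite space of dimension $2q\lambda$. Then $f\circ\tr=\lambda f_\Sigma$.

Let $k=f_\Sigma(\gamma)>q$. Then $g=\tr(\gamma)=g_e\exp X$ with $X$ hyperbolic, and $g_e$ is conjugate to $g_{A,B}$, where
\[
A=\tfrac k2I_\lambda\oplus\theta I_{q\lambda}\oplus(-\theta)I_{q\lambda},\qquad B=\tfrac k2I_\lambda\oplus0,\qquad0<\theta<1 .
\]
Let $\varepsilon\in\{0,\frac12\}$ be the fractional part of $k/2$, and put
\[
A'=(1-\varepsilon)I_\lambda\oplus\theta I_{q\lambda}\oplus(1-\theta)I_{q\lambda},\qquad B'=\varepsilon I_\lambda\oplus0 .
\]
Comparing traces gives $g_{A,B}=Z^{(k-q-1)\lambda}g_{A',B'}$. Hence $x\ll g_ex$ for all $x$.

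The set of $x$ with $x\not\ll gx$ is closed, and invariant under $Z$ and under the flow $\exp tX$. Every orbit of this flow in $\cS$ converges to a fixed point. So if the set were non-empty, it would contain a point $x$ fixed by the flow. There $gx=g_ex$, a contradiction.
\end{proof}

\end{document}
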